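\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{The Nelson--Nguyen Tradeoff from a Nearly Logarithmic Seed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sparse oblivious subspace embedding is a random matrix with few nonzeros per column that is nearly isometric on any prescribed $d$-dimensional subspace of $\R^n$. Mai and Rao, and independently Heidary, proved the Nelson--Nguyen conjecture: $O((d+\log(1/\delta))/\eps^2)$ rows and $O(\log(d/\delta)/\eps)$ nonzeros per column suffice for distortion $\eps$ and failure probability $\delta$. We obtain the same two bounds, for all $n,d,\eps,\delta$, with a polynomial-time construction that uses only
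\[
 O\bigl(\log n+\log(d/\delta)\log\log(2d/\delta)\bigr)
\]
random bits. For $n=d^{O(1)}$ and constant $\delta$ this is $O(\log d\log\log d)$, whereas bounded independence gives $O(\log^2d)$. Any embedding that reduces the dimension to this many rows needs $\Omega(\log(n/\delta))$ bits, so the seed length is optimal up to the doubly logarithmic factor.
\end{abstract}

\section{Introduction}

A random $m\times n$ matrix $\Phi$ is an $(\eps,\delta,d)$-\emph{oblivious subspace embedding} (OSE) if each $d$-dimensional subspace $V\subseteq\R^n$ satisfies
\[
 \Pp\bigl\{(1-\eps)\|x\|^2\le\|\Phi x\|^2\le(1+\eps)\|x\|^2\ \text{ for all }x\in V\bigr\}\ge1-\delta .
\]
Three resources measure its cost. The \emph{embedding dimension} $m$ is the size of the sketch. The \emph{column sparsity} bounds the work per nonzero of the input. The \emph{seed length} is the number of uniform random bits from which $\Phi$ is computed. It is the cost of storing or communicating $\Phi$, and a deterministic algorithm that tries every seed pays its exponential.

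Nelson and Nguyen~\cite{NN13} conjectured that embedding dimension $O((d+\log(1/\delta))/\eps^2)$, which is optimal~\cite{NN14}, is compatible with column sparsity $O(\log(d/\delta)/\eps)$. Mai and Rao~\cite[Theorem~1.1]{MR} and Heidary~\cite{Hei} proved this for the fully independent SparseStack distribution. We strengthen their theorem by making the third resource nearly optimal, with no loss in the other two.

\begin{theorem}[Nelson--Nguyen tradeoff from a short seed]\label{thm:main}
For every $n\ge d\ge2$, $0<\eps\le1$ and $0<\delta<1$, there is an $(\eps,\delta,d)$-OSE $\Phi$ with
\[
 O\!\left(\frac{d+\log(1/\delta)}{\eps^2}\right)\ \text{rows and}\quad
 O\!\left(\frac{\log(d/\delta)}{\eps}\right)\ \text{nonzeros per column}
\]
that a deterministic algorithm computes in time $n^{O(1)}$ from
\[
 O\bigl(\log n+\log(d/\delta)\log\log(2d/\delta)\bigr)
\]
uniform random bits.
\end{theorem}

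An elementary argument shows that little further saving is possible.

\begin{proposition}[Seed lower bound]\label{prop:lower}
Let $\eps<1$ and $\delta\le1/2$. An $(\eps,\delta,d)$-OSE with $m<n$ and $m=O((d+\log(1/\delta))/\eps^2)$ has seed length $\Omega(\log(n/\delta))$.
\end{proposition}

The seed in Theorem~\ref{thm:main} is therefore within a factor $O(\log\log(2d/\delta))$ of optimal. It is optimal up to a constant when $n\ge(d/\delta)^{\log\log(2d/\delta)}$. We do not reach $O(\log(n/\delta))$ in the whole range. Doing so for $d=2$ would already give explicit Johnson--Lindenstrauss distributions of optimal dimension and seed length, which to our knowledge remains open; see~\cite{KMN}. Our matrices have the layered support of SparseStack, but their nonzero entries have unequal magnitudes. We have not optimized the polynomial time needed to generate them.

\paragraph{Technical overview.}
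A trace-moment proof of the embedding property uses moments of order $p\approx\log(d/\delta)$. It therefore works with $O(p)$-wise independent entries, which cost $O(p\log n)$ bits. If the matrix depended on only $p^{O(1)}$ variables, the same independence would cost $O(p\log p)$ bits.

We reduce the number of variables in stages. With the support fixed, the off-diagonal error is a quadratic form in the nonzero entries, with matrix coefficients. Each stage writes the current variables as random linear combinations of $L$ new ones. It can afford only $O(p/\log L)$-wise independence, and with so little independence Markov's inequality loses a small power of $L$. We could not afford this loss on the error itself. We apply it only to the \emph{change} in a few parameters of the coefficients, and that change carries a negative power of $L$. These parameters are norms of polynomials of bounded degree, yet they bound the error without the logarithmic factor of the matrix Bernstein inequality.

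Two further steps complete the proof. The support only has to satisfy three conditions, which follow from scalar tail bounds. The columns do not have exactly equal norms, and we correct this by stacking three rescaled copies of the construction.

\paragraph{Further related work.}
Nelson and Nguyen~\cite{NN13} used bounded independence to obtain short seeds with $d\log^{O(1)}d$ rows. Chenakkod, Derezi\'nski, Dong and Rudelson~\cite{CDDR} reached $O(d)$ rows at constant distortion with $\log^{O(1)}n$ bits. Chenakkod, Derezi\'nski and Dong~\cite{CDD} obtained the optimal dimension under logarithmic independence, with larger sparsity. Heidary's theorem is stated for full independence, but its proof bounds a trace moment of order $O(\log(d/\delta))$ and so transfers to bounded independence. Table~\ref{tab:seeds} compares the resulting seeds.

\begin{table}[ht]
\centering\small
\caption{Seed lengths of sparse OSEs, with $q=\log(2d/\delta)$ and $\bar q=\log(2d/(\eps\delta))$. The third and fifth rows use standard bounded independence after an initial CountSketch.}\label{tab:seeds}
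\medskip
\begin{tabular}{@{}llll@{}}
\toprule
Result & Rows & Column sparsity & Seed length\\
\midrule
\cite{NN13}, constant $\delta$ & $O(d\log^8d/\eps^2)$ & $O(\log^3d/\eps)$ & $O(\log d\log n)$\\
\cite{CDDR}, constant $\eps,\delta$ & $O(d)$ & $\log^{O(1)}d$ & $\log^{O(1)}n$\\
\cite{CDD} & $O((d+q)/\eps^2)$ & $O(\bar q^2/\eps+\bar q^3)$ & $O(\log n+\bar q^2)$\\
\cite{MR} & $O((d+q)/\eps^2)$ & $O(q/\eps)$ & full independence\\
From the proof of \cite{Hei} & $O((d+q)/\eps^2)$ & $O(q/\eps)$ & $O(\log n+q\bar q)$\\
\textbf{This paper} & $O((d+q)/\eps^2)$ & $O(q/\eps)$ & $O(\log n+q\log q)$\\
\bottomrule
\end{tabular}
\end{table}

Composing sign matrices of decreasing size and increasing independence is an idea of Kane, Meka and Nelson~\cite{KMN}. They embed a single vector with $O(\log n+\log(1/\delta)\log(\log(1/\delta)/\eps))$ bits. Passing from a vector to a subspace by a net makes such a seed at least linear in $d$. Our support generator adapts the gradually increasing independence of Celis, Reingold, Segev and Wieder~\cite{CRSW}.

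The removal of the logarithmic factor from matrix concentration through the parameter $v$ below is due to Bandeira, Boedihardjo and van Handel~\cite{BBvH}. Creation and annihilation operators are used for this purpose by Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang~\cite{BKNPW}, and for SparseStack by Heidary~\cite{Hei}. Lemma~\ref{lem:gauss} is an instance of that method, and we claim no novelty for it. Iterating a linear inequality to handle a matrix chaos follows~\cite{HP,BLNvH}. Wang, Lau and Zhou~\cite{WLZ} derandomize inequalities of this kind by algorithms that read the coefficient matrices. An oblivious construction cannot read them, since they depend on the subspace.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|Y\|_q=(\E|Y|^q)^{1/q}$ for a scalar random variable $Y$. The diagonal part of a matrix $M$ is $\diag M$. Logarithms are natural, and $C$ denotes an absolute constant that may change between occurrences. Throughout, $p\ge p_0$ is an integer, where $p_0$ is a sufficiently large absolute constant. Variables called $k$-wise independent are also uniformly distributed. Their seed lengths are recalled in Appendix~\ref{app:tools}.

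A \emph{contraction} is a matrix $U\in\R^{n\times d}$ with $\|U\|\le1$. We write $u_i^\top$ for its rows and put $\ell_i=\|u_i\|^2$. Then $\sum_iu_iu_i^\top\preceq I$, $\ell_i\le1$ and $\sum_i\ell_i\le d$.

\subsection{Series and arrays}

A \emph{series} is a family $X=(X_a)_{a\in[N]}$ of real matrices of one shape. Its \emph{width} is the smaller side length of these matrices. Put $X(z)=\sum_az_aX_a$ and
\begin{align*}
 \sigma(X)^2&=\max\Bigl\{\Bigl\|\sum_aX_a^\top X_a\Bigr\|,\ \Bigl\|\sum_aX_aX_a^\top\Bigr\|\Bigr\},\\
 \chi(X)&=\max\Bigl\{\Bigl\|\sum_{a,b}e_be_a^\top\otimes X_a^\top X_b\Bigr\|,\ \Bigl\|\sum_{a,b}e_be_a^\top\otimes X_aX_b^\top\Bigr\|\Bigr\},\\
 v(X)&=\max_{\|z\|=1}\|X(z)\|_F,\qquad
 \kappa(X)=\bigl(\sigma(X)^2+p\,\chi(X)\bigr)^{1/2}.
\end{align*}
The reversed order of the block indices in $\chi$ is essential. The next lemma is proved in Appendix~\ref{app:gauss}.

\begin{lemma}[Gaussian series]\label{lem:gauss}
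Every series satisfies $\chi(X)\le v(X)^2$. If $X$ has width at most $e^{2p}$ and $g$ is a standard Gaussian vector, then $\Pp\{\|X(g)\|>C\kappa(X)\}\le e^{-20p}$.
\end{lemma}

An \emph{array} is a family $A=(A_{ab})_{a,b\in[N]}$ of real $d\times d$ matrices, and its width is $d$. Put
\[
 A(y,z)=\sum_{a,b}y_az_bA_{ab},\qquad \Tr A=\sum_aA_{aa}\in\R^{d\times d}.
\]
Fixing the second argument gives the series $A[z]$ with $A[z]_a=\sum_bz_bA_{ab}$. Define three further series by
\[
 A^1_b=\sum_ae_a\otimes A_{ab},\qquad
 A^2_b=\sum_ae_a\otimes A_{ab}^\top,\qquad
 A^3_b=\sum_ae_a\operatorname{vec}(A_{ab})^\top .
\]
Their widths are at most $d^2$, and directly from the definitions
\begin{equation}\label{eq:three}
 \sigma(A[z])=\max\{\|A^1(z)\|,\|A^2(z)\|\},\qquad v(A[z])=\|A^3(z)\|.
\end{equation}
Finally, let
\[
 \Gamma(A)=\kappa(A^1)+\kappa(A^2)+\sqrt p\,\kappa(A^3).
\]

\subsection{Weighted SparseStack construction}

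Given hash functions $h_1,\dots,h_s:[n]\to[B]$ and values $\xi\in\R^{[s]\times[n]}$, define $S\in\R^{sB\times n}$ by
\[
 S_{(\gamma,b),i}=\xi_{\gamma i}\one\{h_\gamma(i)=b\}.
\]
A pair $\alpha=(\gamma,i)$ is a \emph{site}. It lies in the \emph{bucket} $(\gamma,h_\gamma(i))$. We write $\alpha\sim\beta$ when $\alpha$ and $\beta$ are distinct sites of one bucket. For a contraction $U$, put $u_\alpha=u_i$ and $\ell_\alpha=\ell_i$. The off-diagonal error is then
\begin{equation}\label{eq:error}
 U^\top\bigl(S^\top S-\diag(S^\top S)\bigr)U=A(\xi,\xi),
 \qquad A_{\alpha\beta}=\one\{\alpha\sim\beta\}\,u_\alpha u_\beta^\top .
\end{equation}

\section{Proof overview}\label{sec:overview}

Until Section~\ref{sec:main} we assume, for a sufficiently small absolute constant $\eps_0$, that
\begin{equation}\label{eq:regime}
 d\le e^{p/10},\qquad n\le e^{p/2}\eps^{-2},\qquad \eps\le\eps_0,\qquad
 \eps\notin(e^{-200p},e^{-p/10}).
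\end{equation}
We call $\eps$ \emph{moderate} if $\eps\ge e^{-p/10}$ and \emph{tiny} if $\eps\le e^{-200p}$. Section~\ref{sec:main} reduces the theorem to this regime with $p=O(\log(d/\delta))$. Let $s=\lceil p/\eps\rceil$, and let $B$ be the least power of two that is at least $(d+p)/(\eps p)$. Then
\begin{equation}\label{eq:sB}
 sB\le\frac{4(d+p)}{\eps^2},\qquad B\ge\frac1\eps,\qquad
 \frac dB\le p,\qquad \frac sB\le2p,\qquad \frac{sd}B\le2p^2 .
\end{equation}

\subsection{The two generators}

The support enters the analysis through three quantities:
\[
 w=\max_{\text{buckets }K}\sum_{\alpha\in K}\ell_\alpha,\qquad
 \cD=\sum_{\alpha\sim\beta}\ell_\beta\,u_\alpha u_\alpha^\top,\qquad
 \cM=\sum_{\alpha\sim\beta}u_\alpha u_\alpha^\top\otimes u_\beta u_\beta^\top .
\]
Sums over $\alpha\sim\beta$ run over ordered pairs.

\begin{proposition}[Support generator]\label{prop:support}
There are hash functions $h_1,\dots,h_s$, computed in time $(nsB)^{O(1)}$ from $O(\log(nsB)+p\log p)$ bits, such that for every contraction $U$, with probability at least $1-e^{-p/4}$,
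\[
 w\le Cp,\qquad \|\cD\|\le Cp^2,\qquad \|\cM\|\le Cp .
\]
\end{proposition}

The main step is a generator for the values. It applies to every array and does not use~\eqref{eq:regime}.

\begin{proposition}[Value generator]\label{prop:values}
For every $N$ there is a vector $\xi\in\R^N$, computed in time $(Np)^{O(1)}$ from $O(\log N+p\log p)$ bits, such that every array $A$ of width at most $e^p$ satisfies
\[
 \Pp\Bigl\{\|A(\xi,\xi)-\Tr A\|>C\bigl(\Gamma(A)+\|\Tr A\|/p\bigr)\Bigr\}\le e^{-p}.
\]
\end{proposition}

\subsection{Off-diagonal and diagonal errors}

Build $S$ from the generators constructed for these two propositions, with independent seeds and $N=sn$.

\begin{proposition}[Off-diagonal error]\label{prop:off}
For every contraction $U$, the matrix \eqref{eq:error} has norm at most $Cp$ with probability at least $1-2e^{-p/4}$.
\end{proposition}

After division by $s$, this error is $O(\eps)$. For the diagonal, put $\Delta_i=s^{-1}\sum_\gamma\xi_{\gamma i}^2$ and $\theta=\eps^{1/3}$. Call $S$ \emph{balanced} if $\Delta_1\ge1/2$ and $|\Delta_i/\Delta_1-1|\le\theta$ for all $i\in[n]$.

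\begin{proposition}[Column norms]\label{prop:diag}
The matrix $S$ is balanced with probability at least $1-e^{-p/4}$.
\end{proposition}

The error $\theta$ is larger than $\eps$. However, column norms can be computed without knowing the subspace, so a further copy of $S$ can supply the missing mass of each column. Three copies leave an error of $O(\theta^3)=O(\eps)$.

\subsection{Proof organization}

Sections~\ref{sec:support}--\ref{sec:diag} prove the four propositions in order. Section~\ref{sec:main} deduces Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves the lower bound. The appendices contain the Gaussian lemma and the cited tools.

\section{Generating the support}\label{sec:support}

We use one scalar lemma twice, first within a layer and then across layers.

\begin{lemma}[Upper tails from a short seed]\label{lem:tail}
There is an absolute constant $C_1\ge8$ with the following property. For all $N,r$ there are $3$-wise independent strings $x_1,\dots,x_N\in\{0,1\}^r$, computed in time $(Nrp)^{O(1)}$ from $O(r+\log N+p\log p)$ bits, such that all $f_i:\{0,1\}^r\to[0,1]$ with $\sum_i\E f_i(x_i)\le2p$ satisfy
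\[
 \Pp\Bigl\{\sum_if_i(x_i)>C_1p\Bigr\}\le e^{-p}.
\]
\end{lemma}

\begin{proof}
It suffices to prove the tail bound for functions whose averages over $\{0,1\}^r$ sum to at most $2p$. Adding an independent $3$-wise independent sequence modulo two then gives the independence, and conditioning on that sequence only translates the $f_i$.

\emph{Construction.} Let $a_0=r$, $a_1=\min\{r,4p\}$, and $a_j=\lfloor a_{j-1}/2\rfloor$ for $j\ge2$, ending at $a_T=0$. Thus $T=O(\log p)$. Take independent random functions
\[
 H_j:[N]\times\{0,1\}^{a_j}\to\{0,1\}^{a_{j-1}-a_j}\qquad(1\le j\le T).
\]
The values of $H_1$ are pairwise independent. For $j\ge2$, write $a=a_j$ and $k=8\lceil p/(a+1)\rceil$. We require any $k(a+1)$ bits of the table of $H_j$ to be within total variation distance $(3C_1p4^a)^{-k}$ of uniform. To compute $x_i$, start with the empty string $y$ and replace $y$ by $(y,H_j(i,y))$ for $j=T,\dots,1$.

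The function $H_1$ costs $O(r+\log N)$ bits. For $j\ge2$, the function $H_j$ costs
\[
 O\Bigl(p+\frac{p\log p}{a_j+1}+\log\log(4N)\Bigr)
\]
bits. Since $\sum_j(a_j+1)^{-1}=O(1)$ and $\log p\cdot\log\log(4N)=O(p+\log N)$, the total is as claimed.

\emph{Analysis.} Put $f_i^0=f_i$, $f_i^j(y)=f_i^{j-1}(y,H_j(i,y))$ and $M_j=2^{-a_j}\sum_{i,y}f_i^j(y)$. Then $M_0\le2p$ and $M_T=\sum_if_i(x_i)$. If $a_1=r$, then $M_1=M_0$. Otherwise $M_1$ has mean $M_0$ and variance at most $2^{-4p}M_0$. In both cases $\Pp\{M_1>3p\}\le4^{-p}$.

Let $j\ge2$, and condition on $H_1,\dots,H_{j-1}$ with $M_{j-1}\le C_1p$. Put $\mu=2^aM_{j-1}$ and
\[
 W=2^aM_j=\sum_{i,y,b}f_i^{j-1}(y,b)\one\{H_j(i,y)=b\}.
\]
For a uniformly random $H_j$, this is a sum of independent $[0,1]$-valued variables, and its mean is $\mu$. Since $k\le8p$, inequality \eqref{eq:bernstein} would then give $\E(W-\mu)^k\le(16C_0C_1p^22^a)^{k/2}$.

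Now $(W-\mu)^k$ is a linear combination of indicators of events, each depending on at most $k(a+1)$ bits of $H_j$. As $a_{j-1}\le2a+1$, the absolute coefficients sum to at most $(3C_1p4^a)^k$. Using our $H_j$ therefore changes the moment by at most one. Choose $\lambda=224C_0$ and $C_1=7\lambda$, so that $\lambda^2=32C_0C_1$. Markov's inequality gives
\[
 \Pp\{M_j>M_{j-1}+\lambda p2^{-a/4}\}\le2\cdot2^{-(a+2)k/4}\le2\cdot4^{-p}.
\]
Because $3+\lambda\sum_{a\ge0}2^{-a/4}\le C_1$, induction shows that $M_T\le C_1p$ except with probability $2T4^{-p}\le e^{-p}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:support}]
Lemma~\ref{lem:tail} with $N=n$ and $r=\log_2B$ gives a hash function $h^\omega:[n]\to[B]$ with seed $\omega$. Apply the lemma again, with $N=s$ and with $r$ the length of $\omega$, to generate seeds $\omega_1,\dots,\omega_s$. Put $h_\gamma=h^{\omega_\gamma}$. The total seed length is $O(\log(nsB)+p\log p)$, and each $\omega_\gamma$ is uniform.

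\emph{Bucket weights.} Each bucket has mean weight at most $d/B\le p$. For moderate $\eps$ there are $sB\le e^{p/2}$ buckets, so Lemma~\ref{lem:tail} gives $\Pp\{w>C_1p\}\le e^{-p/2}$. For tiny $\eps$, observe that in a bucket of weight above $4$, the sum of $\ell_i\ell_j\ell_k$ over ordered triples of distinct members is at least $4\cdot3\cdot2$. By $3$-wise independence and \eqref{eq:sB},
\[
 \Pp\{w>4\}\le sd^3/B^2\le2pd^3\eps\le e^{-p/2}.
\]

\emph{The two matrices.} For $i\ne j$ define
\[
 Y_i=\sum_\gamma\min\Bigl\{1,\frac1{C_1p}\sum_{k\ne i}\ell_k\one\{h_\gamma(k)=h_\gamma(i)\}\Bigr\},
 \qquad Y_{ij}=\sum_\gamma\one\{h_\gamma(i)=h_\gamma(j)\}.
\]
Each such $Y$ is a sum of $[0,1]$-valued functions of the $\omega_\gamma$, and $\E Y\le2p$ by \eqref{eq:sB}. Pairwise independence gives $\E Y^2\le6p^2$. Lemma~\ref{lem:tail} and Cauchy--Schwarz then give $\E(Y-C_1p)_+\le3pe^{-p/2}$. Moreover,
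\begin{align*}
 \Bigl\|\sum_iY_iu_iu_i^\top\Bigr\|&\le C_1p+\sum_i\ell_i(Y_i-C_1p)_+,\\
 \|\cM\|=\Bigl\|\sum_{i\ne j}Y_{ij}\,u_iu_i^\top\otimes u_ju_j^\top\Bigr\|&\le C_1p+\sum_{i\ne j}\ell_i\ell_j(Y_{ij}-C_1p)_+ .
\end{align*}
Each sum on the right exceeds $p$ with probability at most $3d^2e^{-p/2}\le3e^{-3p/10}$. When $w\le C_1p$, we have $\cD=C_1p\sum_iY_iu_iu_i^\top$. A union bound completes the proof.
\end{proof}

\section{Generating the values}\label{sec:values}

\subsection{The generator}

Let $L_J=(10^4p)^{64}$ and $L_{j-1}=L_j^8$ for $2\le j\le J$, where $J\ge1$ is the least integer for which $L_1\ge\min\{N,e^p\}$. Put $L_0=N$ and $k_j=\lceil100p/\log L_j\rceil$. Since $p\ge p_0$,
\begin{equation}\label{eq:L}
 J=O(\log p),\qquad L_1\le e^{8p},\qquad 13\le k_j\le100p,\qquad L_j\ge(512k_j^2)^{32}\qquad(1\le j\le J).
\end{equation}
Let $R_j$ be an $L_j\times L_{j-1}$ matrix with $16k_j$-wise independent entries $\pm L_j^{-1/2}$. Let $\tau\in\{\pm1\}^{L_J}$ be $4p$-wise independent. Using independent seeds for these objects, define
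\[
 Q=R_J\cdots R_1,\qquad \xi=Q^\top\tau .
\]

The matrix $R_j$ costs $O(k_j\log(L_jL_{j-1}))$ bits, which is $O(p)$ for $j\ge2$. For $j=1$ the cost is $O(p+\log N)$, because either $L_1\ge N$ or $k_1\le100$. The vector $\tau$ costs $O(p\log p)$ bits. This gives the seed length in Proposition~\ref{prop:values}. The running time is polynomial because $L_1\le\max\{L_J,N^8\}$.

\subsection{Sums of words}

For an array $A$, let
\[
 |A|=\max\{\sigma(A^1),\sigma(A^2),\|\Tr A\|\}.
\]
There are four ways to arrange the $A_{ab}$ as a block matrix, since each of $a$ and $b$ may serve as a block row index or as a block column index. We call these the \emph{arrangements} of $A$. Their largest norm is exactly $\max\{\sigma(A^1),\sigma(A^2)\}$.

To treat series at the same time, for a series $A$ we put $|A|=\sigma(A)$, $\Tr A=0$ and $A[z]=A$. Its two arrangements are a block row and a block column. In this subsection and the next, $A$ is an array or a series of width $D$.

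A \emph{word} of length $t$ is a product of $t$ factors of compatible shapes, each a coefficient of $A$ or its transpose, with the indices left unspecified. The index positions are called \emph{slots}. Each factor has one slot for a series and two for an array. The next bound is a version of Buchholz's inequality for pairings~\cite{Buc}.

\begin{lemma}[Closed words]\label{lem:word}
Partition the slots of a square word of length $t$ into classes of even size. Sum the trace of the word over all assignments of one index in $[N]$ to each class. The result has absolute value at most $D|A|^t$.
\end{lemma}

\begin{proof}
Rotate the word so that it is a $D\times D$ matrix. Suppose first that all classes are pairs. Apply the factors from right to left, keeping one tensor factor $\R^N$ for every pair of which exactly one slot has been passed. A factor whose two slots are paired together acts as $\Tr A$ or its transpose. Any other factor acts as an arrangement of $A$ or the transpose of one: slots that open a pair are row indices, and slots that close a pair are column indices. In both cases the remaining tensor factors are untouched. The summed word is thus a product of $t$ operators of norm at most $|A|$, which proves the bound.

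Now consider a class with $2u\ge4$ slots. List them in order and pair the $i$th with the $(i+u)$th. Slots of one factor are adjacent in the list, so they are not paired together. Let $a_1,\dots,a_u$ be the indices of these pairs. With independent random signs $\zeta_i(a)$,
\[
 \one\{a_1=\dots=a_u\}=\E\prod_{i<u}\zeta_i(a_i)\zeta_i(a_{i+1}).
\]
Use this identity for every such class. Once the signs are fixed, they only multiply block rows or block columns of arrangements by $\pm1$. The bound for pairs therefore applies, and averaging finishes the proof.
\end{proof}

Fix integers $k\ge1$ and $L\ge(512k^2)^{32}$, and a vector $z\in\R^L$ with $\|z\|^2\le4L$. Let $R$ be an $L\times N$ matrix with $16k$-wise independent entries $\pm L^{-1/2}$. An \emph{expression} is a block matrix obtained from a word by treating every slot in one of three ways.
\begin{itemize}
\item A \emph{free} slot supplies a block row or block column index. This is either its own index $a\in[N]$, or the index $c\in[L]$ that remains after summing against $R_{ca}$. In the second case the slot is \emph{compressed}.
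\item A \emph{capped} slot is summed against $(R^\top z)_a$.
\item Two \emph{linked} slots are summed against $I_{ab}$, $(R^\top R)_{ab}$ or $(R^\top R-I)_{ab}$.
\end{itemize}
A link through $R^\top R-I$ is \emph{centered}, and so is any expression that contains one.

\begin{lemma}[Centered expressions are small]\label{lem:centered}
A centered expression $W$ of length $t\le4$ satisfies
\[
 \Pp\{\|W\|>L^{-1/8}|A|^t\}\le DL^{-k/4}.
\]
\end{lemma}

\begin{proof}
In $\tr(WW^\top)^k$, the free slots become linked through $I$ or $R^\top R$. We obtain the trace of a word of length $2kt$ in which every slot is linked or capped, with at least $2k$ centered links. Write $R=L^{-1/2}\rho$. Links through $R^\top R$, centered links and caps are, respectively,
\[
 \frac1L\sum_c\rho_{ca}\rho_{cb},\qquad
 \frac1L\sum_c(\rho_{ca}\rho_{cb}-\E\rho_{ca}\rho_{cb}),\qquad
 \frac1{\sqrt L}\sum_cz_c\rho_{ca}.
\]
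Every slot that is not linked through $I$ carries one sign. There are at most $16k$ signs, so we may compute the expectation as if $\rho$ were fully independent.

The moment--cumulant formula expresses the expectation as a sum over partitions $\pi$ of the signs into classes of even size. A class $P$ forces its signs to have the same pair of indices $(c,a)$, and it contributes a cumulant of absolute value at most $|P|!$ (Appendix~\ref{app:tools}). By inclusion--exclusion, centering removes exactly those partitions in which the two signs of some centered link form a class.

For a fixed $\pi$, the sum over indices in $[N]$ separates from the sum over indices in $[L]$. By Lemma~\ref{lem:word}, the first has absolute value at most $D|A|^{2kt}$. For the second, discard the links through $I$, and group the remaining links and the caps whose indices $c$ are forced to agree. A group with $j$ links and $u$ caps contributes
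\[
 L^{-j}\sum_{c=1}^L(z_c/\sqrt L)^u .
\]
Here $u$ is even, because the group is a union of classes. The contribution equals $L^{1-j}$ if $u=0$, and is at most $2^uL^{-j}$ if $u\ge2$. It is therefore at most $2^uL^{-j/2}$ unless $(j,u)=(1,0)$. In that exceptional case the contribution is $1$, and the link is not centered because its two signs form a class. The product over all groups is thus at most $2^{16k}L^{-k}$.

There are at most $(16k)^{16k}$ partitions, and each has cumulant weight at most $(16k)^{16k}$. Hence
\[
 \E\|W\|^{2k}\le\E\tr(WW^\top)^k\le D(512k^2)^{16k}L^{-k}|A|^{2kt}\le DL^{-k/2}|A|^{2kt}.
\]
Markov's inequality proves the lemma.
\end{proof}

\subsection{Compression preserves the parameters}

Define $A^R_c=\sum_aR_{ca}A_a$ for a series, and $A^R_{cc'}=\sum_{a,b}R_{ca}R_{c'b}A_{ab}$ for an array. In both cases,
\begin{equation}\label{eq:commute}
 A^R[z]=\bigl(A[R^\top z]\bigr)^R .
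\end{equation}
For an array, the series $A[R^\top z]$ depends on the same matrix $R$ that compresses it. Capped slots were introduced to handle this dependence.

\begin{lemma}[One step]\label{lem:step}
Let $\eta=2L^{-1/16}$. With probability at least $1-15DL^{-k/4}$,
\[
 |A^R|\le(1+\eta)|A|,\qquad \|\Tr A^R-\Tr A\|\le\eta|A|,\qquad
 \kappa(A^R[z])^2\le\kappa(A[R^\top z])^2+2p\eta|A|^2 .
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:centered} to at most fifteen expressions, and work on the event that all of their bounds hold.

Let $H$ be an expression of length $t\le2$, and let $H'$ result from compressing one of its free slots. If this is a row slot, then $H'^\top H'-H^\top H$ is a centered expression of length $2t$. For a column slot the same is true of $H'H'^\top-HH^\top$. In either case,
\begin{equation}\label{eq:slot}
 \|H'\|\le\|H\|+L^{-1/16}|A|^t .
\end{equation}

The two matrices defining $\chi(A[R^\top z])$ are expressions of length two with two free slots. By \eqref{eq:commute}, compressing both slots gives the matrices defining $\chi(A^R[z])$. Four uses of \eqref{eq:slot} show that $\chi$ increases by at most $\eta|A|^2$. Each of the two matrices defining $\sigma^2$ changes by a centered expression of length two, so $\sigma^2$ also increases by at most $\eta|A|^2$. This proves the third inequality, and the whole lemma for a series.

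For an array, $\Tr A^R-\Tr A$ is a centered expression of length one. Eight more uses of \eqref{eq:slot} show that the norm of each of the four arrangements increases by at most $\eta|A|$.
\end{proof}

\begin{lemma}[All steps]\label{lem:chain}
Suppose $D\le e^{2p}$, and let $g\in\R^{L_J}$ be a standard Gaussian vector independent of $Q$. With probability at least $1-e^{-20p}$,
\[
 \|\Tr A^Q-\Tr A\|\le|A|/p,\qquad \kappa(A^Q[g])\le\kappa(A[Q^\top g])+|A|/p .
\]
\end{lemma}

\begin{proof}
Put $z_J=g$ and $z_{j-1}=R_j^\top z_j$. We first bound the lengths of these vectors. For $j\ge2$, the matrix $(L_j/L_{j-1})R_jR_j^\top$ has unit diagonal. Each other entry is an average of $L_j^8$ signs that are $8k_j$-wise independent. Its absolute value exceeds $L_j^{-2}$ with probability at most $(2k_j/L_j^4)^{k_j}\le L_j^{-3k_j}$. Hence
\[
 \|R_j\|^2\le(1+1/L_j)L_{j-1}/L_j
\]
except with probability $L_j^{-k_j}\le e^{-100p}$. Also $\Pp\{\|g\|^2>2L_J\}\le e^{-L_J/8}$. It follows that $\|z_j\|^2\le4L_j$ for all $1\le j\le J$, except with probability $e^{-25p}$.

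Put $A^{(0)}=A$ and $A^{(j)}=(A^{(j-1)})^{R_j}$. Then $A^{(j-1)}$ depends only on $R_1,\dots,R_{j-1}$, while $z_j$ depends only on $R_{j+1},\dots,R_J$ and $g$. We may therefore condition on both and apply Lemma~\ref{lem:step} to $R_j$, whenever $\|z_j\|^2\le4L_j$. The total failure probability is at most $e^{-25p}+15Je^{2p}e^{-25p}\le e^{-20p}$.

The numbers $\eta_j=2L_j^{-1/16}$ sum to at most $p^{-3}/8$. Thus $|A^{(j)}|\le2|A|$ for all $j$. Summing the other two inequalities of Lemma~\ref{lem:step} over $j$ bounds the change of $\Tr$ by $|A|/p$ and the increase of $\kappa^2$ by $|A|^2/p^2$.
\end{proof}

\subsection{Completion of the value bound}

\begin{proof}[Proof of Proposition~\ref{prop:values}]
Let $A$ be an array of width $d\le e^p$. Put $\Gamma'=\Gamma(A)+\|\Tr A\|/p$, so that $|A|/p\le\Gamma'$. Let $g,g'\in\R^{L_J}$ be independent standard Gaussian vectors. They appear only in the analysis.

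\paragraph{Step 1: a tail bound for the Gaussian form.}
Let $X$ be one of $A^1,A^2,A^3$. Lemma~\ref{lem:chain} gives $\kappa(X^Q)\le2\kappa(X)$ except with probability $e^{-20p}$. Since $X(Q^\top g)=X^Q(g)$, Lemma~\ref{lem:gauss} then gives $\|X(Q^\top g)\|\le C\kappa(X)$ except with probability $2e^{-20p}$ in total. When these three bounds hold, \eqref{eq:three} and $\chi\le v^2$ imply
\[
 \kappa(A[Q^\top g])\le C\Gamma(A).
\]
Applying Lemma~\ref{lem:chain} to $A$ itself gives $\kappa(A^Q[g])\le C\Gamma'$. Finally, condition on $Q$ and $g$, and apply Lemma~\ref{lem:gauss} to the series $A^Q[g]$ and the vector $g'$. For $Y=\|A^Q(g',g)\|$ and an absolute constant $C_2$, we obtain
\[
 \Pp\{Y>C_2\Gamma'\}\le8e^{-20p}\le e^{-19p}.
\]

\paragraph{Step 2: a moment bound for fixed $Q$.}
By Markov's inequality and Lemma~\ref{lem:chain}, with probability at least $1-2e^{-12p}$ the matrix $Q$ satisfies
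\[
 \Pp\{Y>C_2\Gamma'\mid Q\}\le e^{-7p},\qquad \|\Tr A^Q-\Tr A\|\le\Gamma'.
\]
Fix such a $Q$. Hypercontractivity gives $\|Y\|_{4p}\le3\|Y\|_{2p}$. By the Paley--Zygmund inequality,
\[
 \Pp\{Y^{2p}\ge\tfrac12\E Y^{2p}\}\ge\tfrac14\,3^{-4p}>e^{-7p}.
\]
Comparing the last two displays shows that $\|Y\|_{2p}\le2C_2\Gamma'$.

\paragraph{Step 3: return to signs.}
We have $A(\xi,\xi)=\Tr A^Q+F$, where $F=\sum_{c\ne c'}\tau_c\tau_{c'}A^Q_{cc'}$. The polynomial $\tr(FF^\top)^p$ has degree $4p$, so its expectation may be computed with fully independent $\tau$. For a uniformly random set $I\subseteq[L_J]$,
\[
 F=4\,\E_I\sum_{c\in I,\ c'\notin I}\tau_c\tau_{c'}A^Q_{cc'} .
\]
For fixed $I$, the inner sum has the law of $\pi/2$ times the conditional expectation of $A^Q(g',g)$, given the signs of $(g'_c)_{c\in I}$ and $(g_c)_{c\notin I}$. Jensen's inequality therefore gives
\[
 \E\tr(FF^\top)^p\le d\,(2\pi\|Y\|_{2p})^{2p}.
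\]
Hence $\|F\|\le4\pi e^2C_2\Gamma'$ except with probability $de^{-4p}\le e^{-3p}$. Adding the failure probability for $Q$ proves the proposition.
\end{proof}

\section{Controlling the off-diagonal error}\label{sec:off}

\begin{lemma}[Parameters of the error array]\label{lem:Gamma}
For every support and every contraction $U$, the array in \eqref{eq:error} satisfies
\[
 \kappa(A^1)^2,\ \kappa(A^2)^2\le\|\cD\|+w^2+pw,\qquad \kappa(A^3)^2\le\|\cM\|+w+4p .
\]
\end{lemma}

\begin{proof}
The sites of a bucket $K$ lie in distinct columns, so $\sum_{\alpha\in K}u_\alpha u_\alpha^\top\preceq I$. We use this throughout.

\emph{The series $A^1$ and $A^2$.} Let $X$ be either of them. Then $\sum_\beta X_\beta^\top X_\beta=\cD$. The matrix $\sum_\beta X_\beta X_\beta^\top$ is block diagonal, with one positive semidefinite block for each bucket, and each block has trace at most $w^2$. Also,
\[
 \|X(z)\|_F^2=\sum_\alpha\ell_\alpha\Bigl\|\sum_{\beta:\,\beta\sim\alpha}z_\beta u_\beta\Bigr\|^2
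 \le\sum_{\alpha\sim\beta}\ell_\alpha z_\beta^2\le w\|z\|^2 .
\]
Thus $\chi(X)\le v(X)^2\le w$.

\emph{The series $A^3$.} Write $X_\beta=A^3_\beta=\sum_{\alpha:\,\alpha\sim\beta}e_\alpha(u_\alpha\otimes u_\beta)^\top$. Then $\sum_\beta X_\beta^\top X_\beta=\cM$. The matrix $X_\beta X_\beta^\top$ is at most $\ell_\beta$ times the coordinate projection onto the bucket of $\beta$. Hence $\|\sum_\beta X_\beta X_\beta^\top\|\le w$. It remains to show that $\chi(X)\le4$.

Identify vectors of $\R^{d^2}$ with $d\times d$ matrices. The first matrix in the definition of $\chi(X)$ has the bilinear form
\[
 \sum_{\beta,\beta'}\langle X_\beta x_{\beta'},X_{\beta'}y_\beta\rangle
 =\sum_\alpha\ \sum_{\beta\sim\alpha}\ \sum_{\beta'\sim\alpha}(u_\alpha^\top x_{\beta'}u_\beta)(u_\alpha^\top y_\beta u_{\beta'}).
\]
For fixed $\beta'$, the sum of $(u_\alpha^\top x_{\beta'}u_\beta)^2$ over all $\alpha,\beta$ in its bucket is at most $\|x_{\beta'}\|_F^2$. The corresponding bound holds for $y_\beta$. By Cauchy--Schwarz, this matrix has norm at most one.

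The second matrix has, in row $(\beta',\alpha)$ and column $(\beta,\alpha')$, the entry
\[
 \one\{\alpha\sim\beta\}\one\{\alpha'\sim\beta'\}\,\langle u_{\beta'},u_\beta\rangle\langle u_\alpha,u_{\alpha'}\rangle .
\]
It is a direct sum over ordered pairs of buckets $(K,K')$, with $\alpha,\beta\in K$ and $\alpha',\beta'\in K'$. Without the restrictions $\alpha\ne\beta$ and $\alpha'\ne\beta'$, each summand is a tensor product of two submatrices of $UU^\top$, and so has norm at most one. Each restriction deletes the entries at which a label of the row equals a label of the column. The deleted entries form a direct sum of submatrices, so each deletion at most doubles the norm. This gives the bound $4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:off}]
On the event in Proposition~\ref{prop:support}, Lemma~\ref{lem:Gamma} gives $\Gamma(A)\le Cp$. Moreover $\Tr A=0$. Condition on the support and apply Proposition~\ref{prop:values}.
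\end{proof}

\section{Controlling the column norms}\label{sec:diag}

\begin{proof}[Proof of Proposition~\ref{prop:diag}]
An array of width one is an ordinary $N\times N$ matrix $A$. Its three series all consist of the columns of $A$, so
\[
 \Gamma(A)\le3\sqrt p\,\bigl(\|A\|_F+\sqrt p\,\|A\|\bigr).
\]
The quadratic forms $\Delta_1$ and $\Delta_i-\Delta_1$ in $\xi$ have traces $1$ and $0$. For both of them, $\Gamma=O(\sqrt{p/s})=O(\sqrt\eps)$. By Proposition~\ref{prop:values}, each of the inequalities
\[
 |\Delta_1-1|\le C(\sqrt\eps+1/p)\le\tfrac12,\qquad |\Delta_i-\Delta_1|\le C\sqrt\eps\le\theta/2
\]
fails with probability at most $e^{-p}$. For moderate $\eps$ we have $n\le e^{7p/10}$, and a union bound finishes the proof.

For tiny $\eps$ we keep the bound on $\Delta_1$ and compare the columns directly. Write $\xi=R_1^\top z$. Then $\Delta_i=z^\top G_iz/L_1$, where
\[
 (G_i)_{cc'}=\frac{L_1}s\sum_\gamma(R_1)_{c,(\gamma,i)}(R_1)_{c',(\gamma,i)} .
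\]
The diagonal entries of $G_i$ equal one. Every other entry is an average of $s$ signs, which are $40$-wise independent by \eqref{eq:L}. Its fortieth moment is at most $Cs^{-20}$, so its absolute value exceeds $s^{-2/5}$ with probability at most $Cs^{-4}\le C\eps^4$. There are at most $nL_1^2\le e^{17p}\eps^{-2}$ such entries. Except with probability $Ce^{17p}\eps^2\le e^{-p}$, every $i$ therefore satisfies
\[
 \|G_i-I\|\le L_1s^{-2/5}\le e^{8p}\eps^{2/5}\le\theta/4 .
\]
This implies $|\Delta_i/\Delta_1-1|\le\theta$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to obtain distortion $O(\eps)$ when $\eps\le\eps_0$ is a power of $1/8$. Put
\[
 p_1=\max\{p_0,\lceil10\log(d/\delta)\rceil\},\qquad
 p=\begin{cases}p_1,&\eps\le e^{-200p_1},\\ 2000p_1,&\text{otherwise}.\end{cases}
\]
Then $p=O(\log(d/\delta))$, $d/\delta\le e^{p/10}$, and $\eps$ is tiny or moderate. Choose $s$ and $B$ as in Section~\ref{sec:overview}. If $n\le3sB$, output the identity matrix. From now on $n>3sB$, so $p,s,B\le n$.

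\paragraph{Step 1: reduce the ambient dimension.}
Suppose $n>e^{p/2}\eps^{-2}$, and let $n'$ be the largest power of two that is at most $e^{p/2}\eps^{-2}$. Let $\Pi$ be an $n'\times n$ CountSketch with pairwise independent locations and $4$-wise independent signs. It costs $O(\log n)$ bits. By \eqref{eq:countsketch}, it has distortion at most $\eps$ on the given subspace, except with probability $4d^2e^{-p/2}\le e^{-p/4}$. Right multiplication by $\Pi$ does not increase column sparsity. It is therefore enough to embed the image of the subspace, and we may assume \eqref{eq:regime}.

\paragraph{Step 2: stack three copies.}
Let $S_1,S_2,S_3$ be independent copies of $S$. If $S_t$ is balanced, put
\[
 \Psi_t=\bigl((1+\theta)\,s\,\Delta_1(S_t)\bigr)^{-1/2}S_t ,
\]
and otherwise put $\Psi_t=0$. Let $P_t=\diag(\Psi_t^\top\Psi_t)$. Then $0\preceq P_t\preceq I$, and $P_t\succeq(1-2\theta)I$ when $S_t$ is balanced. Define
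\[
 \Lambda_1=I,\qquad \Lambda_{t+1}=\Lambda_t(I-P_t)^{1/2},\qquad
 \Phi=\begin{pmatrix}\Psi_1\Lambda_1\\ \Psi_2\Lambda_2\\ \Psi_3\Lambda_3\end{pmatrix}.
\]
The matrices $\Lambda_t$ are diagonal. Hence $\Phi$ has $3sB=O((d+\log(1/\delta))/\eps^2)$ rows and at most $3s=O(\log(d/\delta)/\eps)$ nonzeros per column. Its seed length is $O(\log n+p\log p)$.

\paragraph{Step 3: bound the distortion.}
Let $U$ have orthonormal columns spanning the subspace. Since $\Lambda_tP_t\Lambda_t=\Lambda_t^2-\Lambda_{t+1}^2$,
\[
 U^\top\Phi^\top\Phi U-I=\sum_{t=1}^3(\Lambda_tU)^\top(\Psi_t^\top\Psi_t-P_t)(\Lambda_tU)-U^\top\Lambda_4^2U .
\]
The matrix $\Lambda_tU$ is a contraction that is independent of $S_t$. By Propositions~\ref{prop:off} and~\ref{prop:diag}, except with probability $9e^{-p/4}$, all three copies are balanced and each term of the sum has norm at most $2Cp/s=O(\eps)$. On this event $\|\Lambda_4^2\|\le(2\theta)^3=8\eps$. Including Step~1, the failure probability is at most $10e^{-p/4}\le e^{-p/10}\le\delta$.

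All steps take polynomial time. The entries of $\xi$ are rational, so the entries of $\Phi$ are signed square roots of rationals, and they lie in $[-1,1]$. Rounding them to $O(\log n)$ bits changes $\Phi$ by at most $\eps$ in operator norm.
\end{proof}

\section{The seed lower bound}\label{sec:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $T$ be the number of seeds, and put $t=\lfloor(n-1)/m\rfloor\ge\max\{1,n/(2m)\}$. Any $t$ of the matrices share a nonzero kernel vector. Hence any $\min\{T,dt\}$ of them fail on a single $d$-dimensional subspace. It follows that $T\ge dt/\delta$.

Next choose a nonzero kernel vector of each matrix. These vectors span a space $K$ of dimension at most $T$. Let $g$ be a standard Gaussian vector in $K$. For every seed, the form $\|\Phi x\|^2-\|x\|^2$ on $K$ has least eigenvalue $-1$. Its value at $g$ is therefore $Z-g_1^2$, where $g_1$ is standard normal and independent of $Z$. This value lies in $[-u,u]$ with probability at most $C\sqrt u$. Since $\Pp\{\|g\|^2>4T\}\le1/4$, the OSE property gives
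\[
 \tfrac12\le\tfrac14+C\sqrt{4T\eps}.
\]
Thus $1/\eps=O(T)$. Using $d+\log(1/\delta)\le d/\delta$, we conclude that
\[
 \frac n\delta\le\frac{2t}{\delta}\,m=O\Bigl(\frac t\delta\cdot\frac d\delta\cdot\frac1{\eps^2}\Bigr)=O(T^4).
\]
As $T\ge2$, this gives $\log_2T=\Omega(\log(n/\delta))$.
\end{proof}

\appendix

\section{The Gaussian series bound}\label{app:gauss}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
The bilinear form of the first matrix defining $\chi(X)$ is
\[
 \sum_{a,b}\langle X_ax_b,X_by_a\rangle
 =\sum_{i,j,k}\Bigl(\sum_ay_a(k)X_a(i,j)\Bigr)\Bigl(\sum_bx_b(j)X_b(i,k)\Bigr).
\]
By Cauchy--Schwarz its absolute value is at most $v(X)^2\|x\|\|y\|$. Transposing the $X_a$ handles the second matrix, so $\chi(X)\le v(X)^2$.

For the tail bound, let $H_a=\left(\begin{smallmatrix}0&X_a\\X_a^\top&0\end{smallmatrix}\right)$, and consider vector-valued polynomials in $g$ with the Gaussian $L^2$ norm. The adjoint of $\partial_a$ is $\partial_a^*=g_a-\partial_a$, and $\partial_a\partial_b^*=\one\{a=b\}+\partial_b^*\partial_a$. Multiplication by $H(g)$ equals $T+T^*$, where $T=\sum_aH_a\partial_a^*$. If $f$ has degree at most $p$, its Hermite expansion gives $\sum_a\|\partial_af\|^2\le p\|f\|^2$. Therefore
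\[
 \|Tf\|^2=\sum_a\|H_af\|^2+\sum_{a,b}\langle\partial_bf,H_aH_b\,\partial_af\rangle
 \le\bigl(\sigma(X)^2+p\chi(X)\bigr)\|f\|^2 .
\]
The polynomial $T^*f$ also has degree at most $p$, so $\|T^*f\|^2=\langle f,TT^*f\rangle\le\kappa(X)\|f\|\|T^*f\|$. Thus multiplication by $H(g)$ has norm at most $2\kappa(X)$ on polynomials of degree at most $p$.

Apply this $p$ times to each constant basis vector on the smaller side of $X$, and sum the squared norms. We obtain
\[
 \E\|X(g)\|^{2p}\le\E\tr\bigl(X(g)^\top X(g)\bigr)^p\le e^{2p}(2\kappa(X))^{2p}.
\]
Markov's inequality gives the claim with $C=2e^{11}$.
\end{proof}

\section{Standard probability tools}\label{app:tools}

\paragraph{Limited independence.}
Evaluating a random polynomial over a binary field gives $M$ strings in $\{0,1\}^r$ that are $k$-wise independent, from $O(k(r+\log M))$ bits. By~\cite{NaorNaor,AGHP}, a seed of $O(k+\log(1/\beta)+\log\log(4M))$ bits generates $M$ bits of which any $k$ are within total variation distance $\beta$ of uniform. In both constructions, each output is computable in time polynomial in the seed length and $\log M$.

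\paragraph{Moments of bounded sums.}
Let $W$ be a sum of independent $[0,1]$-valued variables, with mean $\mu$. Integrating Bernstein's inequality gives an absolute constant $C_0\ge1$ such that, for even $k\ge2$,
\begin{equation}\label{eq:bernstein}
 \E(W-\mu)^k\le\bigl(C_0(k\mu+k^2)\bigr)^{k/2}.
\end{equation}
An average of $M$ signs that are $2k$-wise independent has $2k$th moment at most $(2k/M)^k$.

\paragraph{Cumulants of signs.}
For independent uniform signs $(\rho_e)$, the moment--cumulant formula reads
\[
 \E\prod_{i=1}^h\rho_{e_i}=\sum_\pi\prod_{P\in\pi}\lambda_{|P|}\one\{e_i\text{ is constant on }P\},
\]
where $\pi$ runs over the partitions of $[h]$ and $\log\cosh x=\sum_j\lambda_jx^j/j!$. The odd cumulants vanish. Since $|\log\cosh x|\le1$ on the complex unit disc, Cauchy's estimate gives $|\lambda_j|\le j!$.

\paragraph{Hypercontractivity and Paley--Zygmund.}
Let $Y$ be the norm of a bilinear form in two independent standard Gaussian vectors, with coefficients in a normed space. Then $\|Y\|_{q'}\le\frac{q'-1}{q-1}\|Y\|_q$ for $1<q<q'$; see~\cite[Section~3.2]{LT}. For a nonzero random variable $Z\ge0$, the Paley--Zygmund inequality gives $\Pp\{Z\ge\frac12\E Z\}\ge(\E Z)^2/(4\E Z^2)$.

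\paragraph{CountSketch.}
Let $\Pi\in\R^{n'\times n}$ have one entry $\pm1$ in each column, with pairwise independent locations and, independently of them, $4$-wise independent signs. For $U\in\R^{n\times d}$ with orthonormal columns, the second-moment calculation of~\cite{NN13} gives
\begin{equation}\label{eq:countsketch}
 \E\|U^\top\Pi^\top\Pi U-I\|_F^2=\frac1{n'}\sum_{i\ne j}\bigl(\ell_i\ell_j+\langle u_i,u_j\rangle^2\bigr)\le\frac{d^2+d}{n'} .
\end{equation}

\end{document}
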